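\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{exs}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\diag}{diag}

\title{Wandering sets and actions of $\SL(n,\Z)$ by homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study actions of finite index subgroups of $\SL(n,\Z)$ by homeomorphisms on manifolds of dimension at most $n-3$. We prove that if the manifold has finite dimensional mod $2$ homology then every transvection has a non-wandering point, with a quantitative estimate on return times. As an application we prove the topological Zimmer conjecture, in all but the last of the conjectured dimensions, for actions in which the elementary matrices are tame. This means that their non-wandering points are fixed and that each complementary component of their fixed sets has finite dimensional homology. No smoothness, invariant measure or torsion is used.
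\end{abstract}

\section{Introduction and Statement of Results}

Let $\Gamma$ be a finite index subgroup of $\SL(n,\Z)$, $n\ge 3$. It acts on the sphere $S^{n-1}$ of rays in $\R^n$. Brown, Fisher and Hurtado \cite{BFH} proved that every $C^2$ action of $\Gamma$ on a closed manifold of smaller dimension factors through a finite group. The topological counterpart of their theorem is a well known open problem; see \cite{Wei} and \cite{Fi}.

\begin{conj}\label{conj}
Every action of $\Gamma$ by homeomorphisms on a closed manifold of dimension $d\le n-2$ factors through a finite group.
\end{conj}

The case $d=1$ is due to Witte \cite{Wi}, and Deroin and Hurtado \cite{DH} have extended it to general higher rank lattices. In higher dimensions there are theorems for $\SL(n,\Z)$ itself, for instance those of Bridson and Vogtmann \cite{BV} and Ye \cite{Ye}. These rest on finite subgroups and give no information when $\Gamma$ is torsion free. Bestvina and Feighn \cite{BF} allow any lattice but require the whole action to be properly discontinuous. The distortion of unipotent elements was used by Polterovich \cite{Po} and by Franks and Handel \cite{FH}, but for area preserving diffeomorphisms of surfaces.

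In this paper we show that distortion restricts actions by homeomorphisms in every dimension. We do not prove Conjecture~\ref{conj} in general. We prove it for $d\le n-3$ under a hypothesis on the dynamics of the elementary matrices which is modeled on the action on $S^{n-1}$.

\medskip
\noindent{\bf Standing Conventions:} {\em Manifolds are topological, non-empty, without boundary and of dimension $d\ge1$. They need not be compact. Actions are by homeomorphisms. Chains, homology and cohomology have coefficients in $\Z/2$.}
\medskip

An open set $O$ is {\em wandering} for a homeomorphism $f$ if $f^k(O)\cap O=\emptyset$ for all $k\neq0$. The {\em non-wandering set} $\Omega(f)$ consists of the points that lie in no wandering open set. We write $E_{ij}$ for the elementary matrices. A {\em transvection} is a conjugate in $\SL(n,\Z)$ of a non-trivial power of $E_{1n}$.

\begin{defn}
A manifold $N$ has {\em finite type} if $H_*(N)$ is finite dimensional. A homeomorphism $f$ of a manifold $M$ is {\em tame} if $\Omega(f)=\Fix(f)$ and each component of $M\setminus\Fix(f)$ has finite type.
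\end{defn}

There may be infinitely many components. Every orientation preserving homeomorphism of the line is tame, so our first theorem is a higher dimensional form of Witte's.

\begin{thm}\label{thm:tame}
Suppose that $2\le d\le n-3$ and that a finite index subgroup $\Gamma$ of $\SL(n,\Z)$ acts on a connected $d$-manifold. If for some $q\ge1$ the matrices $E_{ij}^q$ all belong to $\Gamma$ and act as tame homeomorphisms, then the action factors through a finite group.
\end{thm}

The elementary matrices are tame on $S^{n-1}$, so the bound on $d$ can be improved by at most one. On a closed manifold we also have a statement about a single element, in which the non-wandering points need not be fixed.

\begin{thm}\label{thm:closed}
Suppose that $d\le n-3$, that a finite index subgroup $\Gamma$ of $\SL(n,\Z)$ acts on a closed $d$-manifold $M$ and that $z\in\Gamma$ is a transvection. Then either $\Omega(z)=M$ or the \v Cech cohomology of $\Omega(z)$ is infinite dimensional.
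\end{thm}

In particular $\Omega(z)$ cannot be a finite set, or a finite polyhedron other than $M$.

Both theorems follow from a recurrence theorem in which nothing is assumed about the dynamics. Let
\[
J=\left\{\begin{pmatrix}1&x&c\\0&A&y\\0&0&1\end{pmatrix}:\ A\in\SL(n-2,\Z),\ x,y\in\Z^{n-2},\ c\in\Z\right\}\subset \SL(n,\Z).
\]
The matrix $E_{1n}$ is central in $J$.

\begin{thm}\label{thm:rec}
Suppose that $d\le n-3$, that a finite index subgroup $C$ of $J$ acts on a $d$-manifold $N$ of finite type and that $z\in C$ is a non-trivial power of $E_{1n}$. Then there are a compact set $K\subset N$ and $\theta>0$ such that for every integer $T\ge2$ some $p\in N$ satisfies
\[
\#\{0\le j<T:\ z^j(p)\in K\}\ \ge\ \frac{\theta\, T}{(\log T)^d}.
\]
In particular $z$ has a non-wandering point in $N$.
\end{thm}

\begin{cor}
If a finite index subgroup of $\SL(n,\Z)$ acts on $\R^d$ with $d\le n-3$, then each of its transvections has a non-wandering point. In particular none of them acts as a conjugate of a non-trivial translation.
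\end{cor}

To illustrate the proof of Theorem~\ref{thm:rec}, take $N=\R$. Suppose that the complete bipartite graph with $T$ vertices of each color is mapped to the line. Some point lies in the images of a definite proportion of the edges. One can arrange that each edge is covered by about $\log T$ translates of a fixed compact set, and that each translate moves by powers of $z$ as one of the two endpoints of the edge varies. The heavily covered point then yields an orbit that returns often.

In dimension $d$ the graph is replaced by a join of $d+1$ finite sets, and the heavily covered point comes from Gromov's overlap theorem \cite{Gr} (Section~\ref{sec:overlap}). Joins also serve as obstructions to proper actions in \cite{BKK} and \cite{BF}. Section~\ref{sec:chain} explains how to transfer chains from the group to $N$. Section~\ref{sec:short} constructs a join in the group whose simplices have logarithmic size.

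\section{Overlap in manifolds}\label{sec:overlap}

The results of this section are versions of theorems of Gromov \cite{Gr}; see also \cite{Ka} and \cite{DKW}. We follow his method. We include proofs because we need singular chains in a manifold that may not be triangulable.

\begin{notn}
Let $V_0,\dots,V_d$ be non-empty finite sets and let $\nu$ be the uniform probability measure on $V=V_0\times\dots\times V_d$. For $t\in V$ and $I\subset\{0,\dots,d\}$ write $t_I=(t_i)_{i\in I}$. The $t_I$ with $|I|=k+1$ are the $k$-simplices of the join $X=V_0*\dots*V_d$.

A $k$-cochain $\alpha$ is a family of functions $\alpha_I:V\to\Z/2$, $|I|=k+1$, where $\alpha_I(t)$ depends only on $t_I$. We allow $k=-1$. The coboundary is $(\delta\alpha)_I=\sum_{i\in I}\alpha_{I\setminus\{i\}}$. Define
\[
\|\alpha\|=\nu\{t:\ \alpha_I(t)\neq0\text{ for some }I\},
\]
and note that $\|\alpha+\beta\|\le\|\alpha\|+\|\beta\|$.
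\end{notn}

\begin{lemma}\label{lem:fill}
Suppose that $\alpha$ is a cocycle of degree $0\le k<d$ or a coboundary of degree $d$. Then $\alpha=\delta\beta$ for some $\beta$ with $\|\beta\|\le 2^{d+1}\|\alpha\|$.
\end{lemma}

\begin{proof}
Fix $w\in V$ and let $t^{(i)}$ be obtained from $t$ by replacing $t_i$ with $w_i$. Define operators on cochains by
\[
(\delta_i\alpha)_I=\alpha_{I\setminus\{i\}}\ \text{ if } i\in I,
\qquad
(h_i\alpha)_I(t)=\alpha_{I\cup\{i\}}(t^{(i)})\ \text{ if } i\notin I,
\]
the remaining components being zero. Then $\delta=\sum\delta_i$, and operators with different indices commute. Hence
\[
\pi_i:=1+\delta h_i+h_i\delta=1+\delta_ih_i+h_i\delta_i
\]
commutes with $\delta$. It is given by $(\pi_i\alpha)_I(t)=\alpha_I(t)+\alpha_I(t^{(i)})$ if $i\in I$, and by $(\pi_i\alpha)_I=0$ otherwise.

Put $h=\sum_i\pi_0\cdots\pi_{i-1}h_i$ and $\pi=\pi_0\cdots\pi_d$. A telescoping sum gives $\delta h+h\delta=1+\pi$. The operator $\pi$ vanishes in degrees less than $d$. Since it commutes with $\delta$, it also vanishes on coboundaries. Thus $\alpha=\delta h\alpha$.

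Each value of $h\alpha$ at $t$ is a sum of values of $\alpha$ at the $2^{d+1}$ points obtained by replacing some coordinates of $t$ with those of $w$. If $t$ and $w$ are independent with distribution $\nu$, then each of these points has distribution $\nu$. The average of $\|h\alpha\|$ over $w$ is therefore at most $2^{d+1}\|\alpha\|$.
\end{proof}

\begin{prop}\label{prop:overlap}
There is $\epsilon_d>0$, depending only on $d$, with the following property. Let $N$ be a connected non-compact $d$-manifold and let $\phi$ be a chain map from the simplicial chains of $X$ to the singular chains of $N$ that takes vertices to points. For $t\in V$ let $Q_t$ be the union of the supports of the chains $\phi(t_I)$, $I\ne\emptyset$. Then some $p\in N$ satisfies
\[
\nu\{t:\ p\in Q_t\}\ge\epsilon_d.
\]
\end{prop}

\begin{proof}
Let $A_0=1$ and $A_j=1+(j+1)2^{d+1}A_{j-1}$, and put $\epsilon_d=1/(2A_d)$. Suppose that there is no such point.

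The mod $2$ orientation of $N$ is a class in $H^d(N\times N,N\times N\setminus\text{diagonal})$ that restricts to the generator on each $(N,N\setminus\{p\})\times\{p\}$; see \cite[\S6.2]{Sp}. Represent it by a relative cocycle $u$. For singular chains $a,b$ whose degrees add up to $d$, put $\langle a,b\rangle=u(a\times b)$. This vanishes when $a$ and $b$ have disjoint supports. If $a$ and $b$ have positive degrees adding up to $d+1$, then $\langle\partial a,b\rangle=\langle a,\partial b\rangle$.

For a singular $j$-chain $a$, $0\le j\le d$, define a $(d-j)$-cochain on $X$ by $f(a)(\tau)=\langle a,\phi(\tau)\rangle$. Then
\[
\delta f(a)=f(\partial a)\qquad(j\ge1).
\]

The set $Q=\bigcup_tQ_t$ is compact. By \cite[Lemma 3.27]{Ha} there is a singular $d$-chain $\zeta$, with $\partial\zeta$ supported in $N\setminus Q$, that represents the generator of $H_d(N,N\setminus\{p\})$ for every $p\in Q$. Thus $f(\zeta)$ is the constant $0$-cochain $1$.

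Each $p\in N$ has a neighborhood that meets only those $Q_t$ that contain $p$. After subdividing, we may assume that each simplex of $\zeta$ lies in such a neighborhood. Let $\mathcal S$ consist of these simplices and all their faces. Then $\|f(a)\|\le\epsilon_d$ for every $a\in\mathcal S$.

We claim that for each $a\in\mathcal S$ of dimension $j<d$ there is a $(d-j-1)$-cochain $g(a)$, equal to zero if $a$ misses $Q$, such that
\begin{equation}\label{eq:g}
\delta g(a)=f(a)+g(\partial a),\qquad \|g(a)\|\le2^{d+1}A_j\epsilon_d .
\end{equation}
Here $g$ is extended linearly and $g(\partial a)=0$ if $j=0$.

If $j=0$, choose a path $b$ from $a$ to a point outside $Q$. Then $f(a)=\delta f(b)$ and Lemma~\ref{lem:fill} provides $g(a)$. Now suppose that $1\le j\le d$ and that $g$ is defined in lower dimensions. By \eqref{eq:g},
\[
\alpha(a):=f(a)+g(\partial a)
\]
is a cocycle of degree $d-j<d$ with $\|\alpha(a)\|\le A_j\epsilon_d$. It is zero if $a$ misses $Q$. For $j<d$, Lemma~\ref{lem:fill} provides $g(a)$, and this proves the claim.

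For $j=d$ the cocycle $\alpha(a)$ has degree zero. It is constant because $X$ is connected, and it is zero because $\|\alpha(a)\|<1$. Summing over the simplices of $\zeta$ gives $f(\zeta)=g(\partial\zeta)=0$. This contradicts $f(\zeta)=1$.
\end{proof}

\section{Equivariant chain maps}\label{sec:chain}

A group is {\em poly-$\Z$} if it has a finite subnormal series with infinite cyclic quotients. Subgroups of such groups are again poly-$\Z$. The next lemma is a case of the fact that polycyclic groups are good in the sense of Serre \cite[I.2.6]{Se}.

\begin{lemma}\label{lem:good}
Every poly-$\Z$ group $\Delta$ has a finite index subgroup $\Delta'$ such that the restriction $H^k(\Delta)\to H^k(\Delta')$ is zero for all $k\ge1$.
\end{lemma}

\begin{proof}
We induct on the Hirsch length, the case of the trivial group being clear. Write $\Delta=B\rtimes\langle \tau\rangle$. Choose a finite index subgroup $B_1\subset B$ satisfying the conclusion for $B$. Since $B$ is finitely generated, we may take $B_1$ to be characteristic. Let $\Delta_1=B_1\rtimes\langle \tau^2\rangle$.

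The Hochschild--Serre spectral sequence gives a natural exact sequence
\[
0\to H^1(\langle \tau\rangle;H^{k-1}(B))\to H^k(\Delta)\to H^k(B).
\]
Restriction to $\Delta_1$ is zero on the right hand term by the choice of $B_1$. It is zero on the left hand term for the same reason if $k\ge2$, and because we have squared $\tau$ if $k=1$. So the image of $H^k(\Delta)$ lies in the left hand term of the sequence for $\Delta_1$. Repeating the construction with $\Delta_1$ in place of $\Delta$ kills this term.
\end{proof}

Let $E_k(\Delta)$ be the $\Z/2$ vector space with basis $\Delta^{k+1}$, with the usual boundary operator that deletes entries. This is a free resolution of $\Z/2$ over every subgroup of $\Delta$. We write $S_*(N)$ for singular chains.

\begin{prop}\label{prop:chain}
Suppose that a poly-$\Z$ group $\Delta$ acts on a connected $d$-manifold $N$ of finite type. Then there is a chain map $\psi:E_k(\Delta)\to S_k(N)$, $0\le k\le d$, that takes vertices to points and is equivariant under a finite index subgroup of $\Delta$.
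\end{prop}

\begin{proof}
Choose $p_0\in N$ and put $\psi(\gamma)=\gamma(p_0)$. Since $N$ is connected, $\psi$ extends equivariantly to degree one.

Let $k\ge2$ and suppose that $\psi$ is defined in degrees less than $k$ and is equivariant under a finite index subgroup $\Delta'$. As $H_{k-1}(N)$ is finite, we may assume that $\Delta'$ acts trivially on it. The map $\sigma\mapsto[\psi(\partial\sigma)]$ from $E_k(\Delta)$ to $H_{k-1}(N)$ is a $\Delta'$-equivariant cocycle.

By Lemma~\ref{lem:good}, after shrinking $\Delta'$ this cocycle has the form $b\circ\partial$ for an equivariant $b:E_{k-1}(\Delta)\to H_{k-1}(N)$. By freeness, $b$ lifts to an equivariant map into the singular cycles. Add this lift to $\psi$ in degree $k-1$. The result is still a chain map, and now each $\psi(\partial\sigma)$ is a boundary. Choose a filling for one $\sigma$ in each $\Delta'$-orbit of basis elements and extend equivariantly.
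\end{proof}

\section{Short simplices in a solvable group}\label{sec:short}

Let $m=d+1$ and index the coordinates of $\R^m$ by $0,\dots,d$. For $x,y,\lambda\in\R^m$ and $c\in\R$ put
\[
h(x,y,c)=\begin{pmatrix}1&x&c\\0&I_m&y\\0&0&1\end{pmatrix},\qquad
a(\lambda)=\diag(1,e^{-\lambda_0},\dots,e^{-\lambda_d},1).
\]
Let $G$ be the Lie group of all products $h(x,y,c)\,a(\lambda)$ with $\sum\lambda_i=0$, and fix a left invariant Riemannian metric on $G$. The elements $h(0,0,c)$ are central. Computing $g^{-1}dg$ shows that the left invariant one-forms are spanned by
\begin{equation}\label{eq:forms}
e^{-\lambda_i}dx_i,\qquad e^{\lambda_i}dy_i,\qquad dc-\sum_i x_i\,dy_i,\qquad d\lambda_i .
\end{equation}

\begin{lemma}\label{lem:lattice}
If $n\ge d+3$ then $J$ contains a poly-$\Z$ subgroup that contains $E_{1n}$ and is isomorphic to a cocompact lattice in $G$, by an isomorphism taking $E_{1n}$ to $h(0,0,1)$.
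\end{lemma}

\begin{proof}
Using only the first $m+1$ coordinates and the last one, we may assume that $n=m+2$. Choose a totally real number field of degree $m$. Its totally positive units act by multiplication on its ring of integers, and so form a subgroup $U$ of $\SL(m,\Z)$. By Dirichlet's unit theorem, some real matrix $P$ conjugates $U$ onto a cocompact lattice in the group of positive diagonal matrices of determinant one.

The elements of $J$ with $A\in U$ form an extension of $U\cong\Z^{m-1}$ by the integral Heisenberg group, which is cocompact in the real one. This subgroup is poly-$\Z$. The matrix $\diag(1,P,1)$ conjugates it onto a cocompact lattice in $G$ and commutes with $E_{1n}$.
\end{proof}

The use of diagonal matrices to shorten unipotent paths and fillings is familiar; see \cite{LMR} and \cite{Yo}. What we need in addition is property (3) below. Let
\[
\Sigma=\Big\{s\in[0,\infty)^m:\ \sum s_i=9m\Big\},
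\]
a simplex of dimension $d$.

\begin{prop}\label{prop:short}
There is a constant $D$ depending only on $d$ and the metric with the following property. Let $b\ne0$ and $T\ge2$ be integers, let $L=1+\log(|b|T)$ and let $V=\{0,\dots,T-1\}^m$. Then there are maps $\Phi_t:\Sigma\to G$, $t\in V$, such that:
\begin{enumerate}
\item Each $\Phi_t$ is $DL$-Lipschitz.
\item If $s_i=0$ then $\Phi_t(s)$ does not depend on $t_i$.
\item For each $s\in\Sigma$ there is an index $i$ such that $h(0,0,bt_i)^{-1}\Phi_t(s)$ does not depend on $t_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $\xi,\eta,\kappa,\beta:[0,\infty)\to[0,1]$ to be constant on $[8,\infty)$ and affine between consecutive integers, with the following values.
\[
\begin{array}{c|ccccccccc}
 &0&1&2&3&4&5&6&7&8\\ \hline
\xi   &0&1&1&1&1&0&0&0&0\\
\eta  &0&0&0&1&1&1&1&0&0\\
\kappa&0&0&0&1&1&1&1&1&1\\
\beta &0&0&1&1&0&0&1&1&0
\end{array}
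\]
Away from the integers we have $\kappa'=\xi\eta'$. Moreover $\beta=0$ wherever $\xi'\ne0$, and $\beta=1$ wherever $\eta'\neq0$. Let
\[
w_i(s)=\frac{\max(s_i-8,0)}{\sum_j\max(s_j-8,0)}.
\]
The denominator is at least $m$ on $\Sigma$, so the $w_i$ are Lipschitz, and they add up to one. Define $\Phi_t(s)=h(x,y,c)\,a(\lambda)$, where
\[
x_i=\xi(s_i),\qquad y_i=bt_i\,\eta(s_i),\qquad c=b\sum_it_i\,\kappa(s_i),
\]
\[
\lambda_i=L\Big(w_i(s)\sum_j\beta(s_j)-\beta(s_i)\Big).
\]
The $\lambda_i$ add up to zero, so $\Phi_t(s)\in G$.

For (1) we pull back the forms \eqref{eq:forms}. The third pulls back to zero because $\kappa'=\xi\eta'$. Where $\xi'(s_i)\ne0$ we have $w_i(s)=\beta(s_i)=0$, so $\lambda_i=0$ and $|e^{-\lambda_i}dx_i|\le|ds_i|$. Where $\eta'(s_i)\neq0$ we have $w_i(s)=0$ and $\beta(s_i)=1$, so $\lambda_i=-L$ and
\[
|e^{\lambda_i}dy_i|\le e^{-L}|b|T\,|ds_i|\le|ds_i|.
\]
Finally $\lambda_i/L$ is a Lipschitz function that depends only on $d$. Since $L\ge1$ and $\Sigma$ is convex, (1) follows.

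Item (2) holds because $\eta(0)=\kappa(0)=0$. For (3) choose $i$ with $s_i\ge9$. Then $\eta(s_i)=0$ and $\kappa(s_i)=1$, so $t_i$ enters only through the summand $bt_i$ of $c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rec}}

The manifold $N$ has finitely many components. Choose one of them, $N_0$. If $N_0$ is compact, take $K$ to be the union of the compact components. This set is invariant and the estimate is immediate. We may therefore assume that $N_0$ is not compact.

Let $\Delta$ be the intersection of the subgroup given by Lemma~\ref{lem:lattice} with the stabilizer of $N_0$ in $C$. We regard $\Delta$ as a cocompact lattice in $G$. Proposition~\ref{prop:chain} gives a chain map $\psi$ from $E_*(\Delta)$ to $S_*(N_0)$, in degrees at most $d$, that is equivariant under a finite index subgroup $\Delta'$. Choose $q\ge1$ with $z^q\in\Delta'$ and write $z^{-q}=h(0,0,b)$.

\medskip
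\noindent{\em The compact set.}
Choose a bounded set of representatives for $\Delta'\backslash G$. It determines a map $g\mapsto[g]$ from $G$ to $\Delta'$ and a constant $r$ such that
\[
[\gamma g]=\gamma[g]\quad(\gamma\in\Delta'),\qquad \operatorname{dist}(g,[g])\le r.
\]
Let $K$ be the union of the supports of the chains $\psi(1,\gamma_1,\dots,\gamma_k)$, where $0\le k\le d$ and the $\gamma_j\in\Delta'$ are within distance $2r+1$ of the identity. There are finitely many such chains, so $K$ is compact. It does not depend on $T$. If $\gamma_0,\dots,\gamma_k\in\Delta'$ are pairwise within distance $2r+1$, then by equivariance
\begin{equation}\label{eq:support}
\psi(\gamma_0,\dots,\gamma_k)\ \text{ is supported in }\ \gamma_0(K).
\end{equation}

\medskip
\noindent{\em The chain map on the join.}
Fix $T\ge2$ and let $V$, $L$ and $\Phi_t$ be as in Proposition~\ref{prop:short}. Let $X$ be the join of $d+1$ copies of $\{0,\dots,T-1\}$. The standard subdivision of $\Sigma$ that cuts each edge into $\ell$ equal parts has at most $(\ell+1)^d$ vertices and has mesh $O(1/\ell)$. So there is a triangulation of $\Sigma$ with at most $D'L^d$ vertices whose edges have length at most $1/(DL)$, where $D'$ does not depend on $T$. Choose a total order on its vertices.

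For non-empty $I\subset\{0,\dots,d\}$ let $\Sigma_I$ be the face of $\Sigma$ on which $s_i=0$ for all $i\notin I$. Put $k=|I|-1$ and define
\[
\phi(t_I)=\sum\psi\big([\Phi_t(s^0)],\dots,[\Phi_t(s^k)]\big),
\]
where the sum is over the $k$-simplices $s^0<\dots<s^k$ of the triangulation that lie in $\Sigma_I$.

By Proposition~\ref{prop:short}(2) the right hand side depends only on $t_I$. For $k\ge1$, the mod $2$ boundary of the sum of the top simplices of $\Sigma_I$ is the sum of the top simplices of the faces $\Sigma_{I\setminus\{i\}}$, $i\in I$. Hence $\phi$ is a chain map from $X$ to $S_*(N_0)$, and it takes vertices to points. By Proposition~\ref{prop:short}(1) and \eqref{eq:support}, the set $Q_t$ of Proposition~\ref{prop:overlap} satisfies
\[
Q_t\subset\bigcup_s\ [\Phi_t(s)](K),
\]
where $s$ runs over the vertices of the triangulation.

\medskip
\noindent{\em Counting returns.}
By Proposition~\ref{prop:overlap} some $p'\in N_0$ lies in $Q_t$ for a set of $t$ of measure at least $\epsilon_d$. There is therefore a single vertex $s$ such that
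\[
\nu\{t:\ p'\in[\Phi_t(s)](K)\}\ \ge\ \frac{\epsilon_d}{D'L^d}.
\]
Let $i$ be the index that Proposition~\ref{prop:short}(3) assigns to $s$. We can fix the coordinates $t_j$, $j\neq i$, so that $p'\in[\Phi_t(s)](K)$ for at least $\epsilon_dT/(D'L^d)$ values of $t_i$.

With these coordinates fixed, $\Phi_t(s)=z^{-qt_i}g$ for a fixed $g\in G$. Hence $[\Phi_t(s)]=z^{-qt_i}\gamma$, where $\gamma=[g]$. Put $p=\gamma^{-1}(p')$. Since $z$ commutes with $\gamma$,
\[
p'\in z^{-qt_i}\gamma(K)\quad\Longleftrightarrow\quad z^{qt_i}(p)\in K.
\]
We have shown that for every $T\ge2$ there is a point $p$ with
\[
\#\{0\le j<qT:\ z^j(p)\in K\}\ \ge\ \frac{\epsilon_d\,T}{D'\,(1+\log(|b|T))^d}.
\]
For $T\ge2q$, the estimate in the theorem follows by applying this to $\lfloor T/q\rfloor$. For the finitely many remaining values of $T$, take $p\in K$ and decrease $\theta$.

Finally, suppose that $z$ had no non-wandering point in $N$. Then $K$ would be covered by finitely many wandering open sets, each of which is visited at most once by any orbit. This contradicts the estimate for large $T$. \qed

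\section{Proofs of Theorems~\ref{thm:tame} and \ref{thm:closed}}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
After conjugating $\Gamma$ we may assume that $z$ is a power of $E_{1n}$. The group $C=\Gamma\cap J$ commutes with $z$ and so preserves the open set $W=M\setminus\Omega(z)$.

Suppose that $W\ne\emptyset$ and that $\check H^*(\Omega(z))$ is finite dimensional. By duality \cite[\S6.2]{Sp},
\[
H_k(M,W)\cong\check H^{d-k}(\Omega(z)).
\]
Since $H_*(M)$ is finite dimensional, the exact sequence of the pair shows that $W$ has finite type. Theorem~\ref{thm:rec} now gives a non-wandering point of $z$ in $W$, which is impossible.
\end{proof}

For Theorem~\ref{thm:tame} we must first find a component that is preserved by a large subgroup. We do this by comparing the components for different elementary matrices, as one compares intervals in the one dimensional case \cite{Wi}. We also use the theorem of Tits \cite{Ti} that, for $k\ge3$ and $r\ge1$, the matrices $E_{ij}^r$ generate a finite index subgroup of $\SL(k,\Z)$.

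\begin{prop}\label{prop:max}
Suppose that $2\le d\le n-3$ and that a subgroup $\Gamma$ of $\SL(n,\Z)$ containing all the matrices $e_{ij}=E_{ij}^q$ acts on a $d$-manifold $M$. Suppose that for all $i\neq j$, each component of $M\setminus\Omega(e_{ij})$ has finite type and is preserved by a non-trivial power of $e_{ij}$. Then $\Omega(e_{ij})=M$ for all $i\ne j$.
\end{prop}

\begin{proof}
If not, choose a point $p$ that is wandering for some $e_{ij}$. For each pair with $p\notin\Omega(e_{ij})$, let $U_{ij}$ be the component of $M\setminus\Omega(e_{ij})$ containing $p$. Among these finitely many sets choose one, $U$, that is maximal under inclusion. After renumbering the coordinates, $U=U_{1n}$.

Suppose that $k\neq n$ and $l\ne1$ are distinct indices. Then $e_{kl}$ commutes with $e_{1n}$ and so permutes the components of $M\setminus\Omega(e_{1n})$. If no non-trivial power of $e_{kl}$ preserved $U$, then $U$ would be a connected wandering open set for $e_{kl}$. This would give $U\subset U_{kl}$, and hence $U=U_{kl}$ by maximality. But $U_{kl}$ is preserved by a non-trivial power of $e_{kl}$. We conclude that some non-trivial power of $e_{kl}$ preserves $U$.

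Thus the stabilizer $C$ of $U$ in $\Gamma\cap J$ contains a non-trivial power of every elementary matrix in $J$. The group $J$ is the semidirect product of the integral Heisenberg group and $\SL(n-2,\Z)$. The group $C$ meets the first factor in a finite index subgroup. It also meets the second factor in a finite index subgroup, by Tits's theorem and the fact that $n-2\ge3$. So $C$ has finite index in $J$.

By Theorem~\ref{thm:rec}, a non-trivial power of $e_{1n}$ has a non-wandering point in $U$. That point belongs to $\Omega(e_{1n})$, which is disjoint from $U$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Brown and Kister \cite{BK} proved that a homeomorphism of a connected manifold either preserves each complementary component of its fixed set, or has exactly two such components and interchanges them. A tame $e_{ij}=E_{ij}^q$ therefore satisfies the hypothesis of Proposition~\ref{prop:max}. Hence $\Fix(e_{ij})=\Omega(e_{ij})$ is the whole manifold for all $i\ne j$. By Tits's theorem the kernel of the action has finite index.
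\end{proof}

\begin{exs}
\leavevmode
\begin{enumerate}
\item On the sphere of rays in $\R^n$, the matrix $E_{ij}$ fixes the equator $v_j=0$. It acts as a translation on each of the two open hemispheres, which we identify with the hyperplanes $v_j=\pm1$. The group $J$ preserves the hemisphere $v_n>0$. Thus Theorems~\ref{thm:tame}, \ref{thm:closed} and \ref{thm:rec} all fail for $d=n-1$. Our argument does not decide the case $d=n-2$.
\item The finitely generated group $J$ is a quotient of a closed surface group, and so acts by covering translations on a connected surface. Every point is wandering for $E_{1n}$. The finite type hypothesis therefore cannot be dropped from Theorem~\ref{thm:rec}.
\end{enumerate}
\end{exs}

\begin{thebibliography}{99}

\bibitem{BF} M.~Bestvina and M.~Feighn. Proper actions of lattices on contractible manifolds. {\em Invent. Math.}, 150:237--256, 2002.

\bibitem{BKK} M.~Bestvina, M.~Kapovich and B.~Kleiner. Van Kampen's embedding obstruction for discrete groups. {\em Invent. Math.}, 150:219--235, 2002.

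\bibitem{BV} M.~Bridson and K.~Vogtmann. Actions of automorphism groups of free groups on homology spheres and acyclic manifolds. {\em Comment. Math. Helv.}, 86:73--90, 2011.

\bibitem{BFH} A.~Brown, D.~Fisher and S.~Hurtado. Zimmer's conjecture for actions of $\SL(m,\Z)$. {\em Invent. Math.}, 221:1001--1060, 2020.

\bibitem{BK} M.~Brown and J.~M. Kister. Invariance of complementary domains of a fixed point set. {\em Proc. Amer. Math. Soc.}, 91:503--504, 1984.

\bibitem{DH} B.~Deroin and S.~Hurtado. Non left-orderability of lattices in higher rank semi-simple Lie groups. arXiv:2008.10687.

\bibitem{DKW} D.~Dotterrer, T.~Kaufman and U.~Wagner. On expansion and topological overlap. {\em Geom. Dedicata}, 195:307--317, 2018.

\bibitem{Fi} D.~Fisher. Groups acting on manifolds: around the Zimmer program. In {\em Geometry, Rigidity, and Group Actions}, pages 72--157. Univ. Chicago Press, 2011.

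\bibitem{FH} J.~Franks and M.~Handel. Distortion elements in group actions on surfaces. {\em Duke Math. J.}, 131:441--468, 2006.

\bibitem{Gr} M.~Gromov. Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. {\em Geom. Funct. Anal.}, 20:416--526, 2010.

\bibitem{Ha} A.~Hatcher. {\em Algebraic Topology}. Cambridge Univ. Press, 2002.

\bibitem{Ka} R.~Karasev. A simpler proof of the Boros--F\"uredi--B\'ar\'any--Pach--Gromov theorem. {\em Discrete Comput. Geom.}, 47:492--495, 2012.

\bibitem{LMR} A.~Lubotzky, S.~Mozes and M.~S. Raghunathan. The word and Riemannian metrics on lattices of semisimple groups. {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 91:5--53, 2000.

\bibitem{Po} L.~Polterovich. Growth of maps, distortion in groups and symplectic geometry. {\em Invent. Math.}, 150:655--686, 2002.

\bibitem{Se} J.-P. Serre. {\em Galois Cohomology}. Springer, 1997.

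\bibitem{Sp} E.~Spanier. {\em Algebraic Topology}. McGraw-Hill, 1966.

\bibitem{Ti} J.~Tits. Syst\`emes g\'en\'erateurs de groupes de congruence. {\em C. R. Acad. Sci. Paris S\'er. A}, 283:693--695, 1976.

\bibitem{Wei} S.~Weinberger. Some remarks inspired by the $C^0$ Zimmer program. In {\em Geometry, Rigidity, and Group Actions}, pages 262--282. Univ. Chicago Press, 2011.

\bibitem{Wi} D.~Witte. Arithmetic groups of higher $\mathbb Q$-rank cannot act on $1$-manifolds. {\em Proc. Amer. Math. Soc.}, 122:333--340, 1994.

\bibitem{Ye} S.~Ye. Euler characteristics and actions of automorphism groups of free groups. {\em Algebr. Geom. Topol.}, 18:1195--1204, 2018.

\bibitem{Yo} R.~Young. Lipschitz connectivity and filling invariants in solvable groups and buildings. {\em Geom. Topol.}, 18:2375--2417, 2014.

\end{thebibliography}

\end{document}
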